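\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\pa}{\partial}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}

\title[Traveling waves at and above the critical regularity]{Traveling waves near shear flows for the inhomogeneous Euler equations at and above the critical regularity}
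\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which shear flows of the two-dimensional inhomogeneous Euler equations in a periodic channel are limits of non-shear traveling waves. At the critical regularity, $H^{5/2}$ for the velocity and $H^{3/2}$ for the density, every shear flow is such a limit, whether monotonic or not, and every speed in its range occurs. For any $\tau>0$, a smooth monotonic shear flow is such a limit in $H^{5/2+\tau}\times H^{3/2+\tau}$ if and only if the distorted Rayleigh operator has an embedded eigenvalue at whose critical layer the relative velocity is odd and the density is even, to every order that the norm controls. Monotonicity cannot be dropped here: Poiseuille flow is a limit of non-shear steady flows in $H^s$ for every $s<3$, and the exponent $3$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

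We consider an ideal incompressible fluid of variable density in the channel $\Omega=\BT_{2\pi}\times[-1,1]$. Its velocity $\uu$, density $\varrho>0$ and pressure $P$ satisfy
\begin{equation}\label{euler}
\left\{\begin{aligned}
\pa_t\varrho+\uu\cdot\nabla\varrho&=0,\\
\varrho(\pa_t\uu+\uu\cdot\nabla\uu)+\nabla P&=0,\\
\nabla\cdot\uu&=0,\\
v(t,x,\pm1)&=0,
\end{aligned}\right.
\end{equation}
where $v$ is the vertical component of $\uu$. Every shear flow $\uu=(u(y),0)$, $\varrho=\rho(y)$ is a steady solution. Near suitable stable monotonic shear flows, small Gevrey perturbations undergo inviscid damping; see \cite{BM,IJ,MZ} for constant density and \cite{CWZZ,Z} for variable density. A traveling wave with $v\not\equiv0$ is never damped. Hence damping fails in every topology in which such waves accumulate at the shear flow.

For constant density, Lin and Zeng \cite{LZ} proved that non-shear traveling waves accumulate at Couette flow in the velocity space $H^s$ if $s<5/2$, and do not if $s>5/2$; see also \cite{CL1}. Guo, Luo and Qin \cite{GLQ} found the corresponding threshold in the $W^{s,p}$ scale for the infinite channel, again with strict inequalities on both sides. Sinambela and W.~Zhao \cite{SZ} treated a class of monotonic flows. They also reached higher regularity near flows that are close to having an embedded eigenvalue, assuming that enough even derivatives of the profile vanish at the critical layer. For Poiseuille flow $(y^2,0)$, non-shear waves are known nearby in $H^s$ with $s<5/2$ \cite{CL2} and in $C^{2-}$ \cite{DN}, while there are none nearby in $C^2$ \cite{DN,GXX}; see also \cite{CEW}.

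For \eqref{euler}, Q.~Zhao and W.~Zhao \cite{ZZ} proved two results about monotonic shear flows, for every small $\tau>0$. Non-shear waves accumulate at each such flow in $H^{5/2-\tau}\times H^{3/2-\tau}$. They do not accumulate in $H^{5/2+\tau}\times H^{3/2+\tau}$ if the distorted Rayleigh operator
\[
u\operatorname{Id}-(\rho u')'\tilde\Delta^{-1},\qquad \tilde\Delta=\nabla\cdot(\rho\nabla\,\cdot\,),
\]
has neither eigenvalues nor embedded eigenvalues. Nualart, Park and Pe\~nafiel-Tom\'as \cite{NPP} have since obtained a dichotomy of this kind for the Boussinesq equations, for backgrounds with $\rho'=0$ at the critical layer.

This paper answers three questions left by these works.
\begin{itemize}
\item[1.] What happens at the critical regularity $\tau=0$?
\item[2.] For a given $\tau>0$, exactly which monotonic shear flows are limits of non-shear waves?
\item[3.] Is monotonicity needed in either result of \cite{ZZ}?
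\end{itemize}

\subsection{Main results}
A \emph{traveling wave} is a triple $(\uu,\varrho,c)$ with $\uu\in C^1(\Omega)$, $0<\varrho\in C^0\cap H^1(\Omega)$ and $c\in\BR$, such that $(\uu,\varrho)(x-ct,y)$ solves \eqref{euler}. It is \emph{non-shear} if $v\not\equiv0$. We call $c$ a \emph{limit speed} of $(u,\rho)$ in $H^s\times H^\sigma$ if there are non-shear traveling waves $(\uu_n,\varrho_n,c_n)$ with
\begin{equation}\label{conv}
\|\uu_n-(u,0)\|_{H^s(\Omega)}+\|\varrho_n-\rho\|_{H^\sigma(\Omega)}+|c_n-c|\to0.
\end{equation}
If the waves can be taken in $C^\infty(\Omega)$, we call $c$ a \emph{smooth limit speed}. By Lemma \ref{lem:slope}, the speed of a non-shear wave lies in the range of its horizontal velocity. So, for $s>1$, the absence of limit speeds means that every traveling wave in some neighborhood of $(u,\rho)$ is a shear flow.

The first theorem settles the critical case, with no structural assumption.

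\begin{thm}\label{thm:critical}
Let $u\in H^{5/2}(-1,1)$ and $\rho\in H^{3/2}(-1,1)$ with $\min\rho>0$. For every $c\in u([-1,1])$, every integer $k\ge1$ and every $\epsilon>0$, there is a $C^\infty$ non-shear traveling wave with speed $c$ and minimal period $2\pi/k$ such that
\[
\|\uu-(u,0)\|_{H^{5/2}(\Omega)}+\|\varrho-\rho\|_{H^{3/2}(\Omega)}\le\epsilon .
\]
If $\rho$ is constant, one can take $\varrho=\rho$. No $c\notin u([-1,1])$ is a limit speed in $H^{5/2}\times H^{3/2}$.
\end{thm}

To our knowledge, the critical case is new even for Couette flow with constant density.

Above the critical regularity, two conditions at a point $y_c\in(-1,1)$ decide the question. The first is a parity condition:
\begin{equation}\label{P}\tag{P}
\begin{aligned}
u^{(l)}(y_c)&=0\quad\text{for all even } l \text{ with } 2\le l<s-\tfrac12,\\
\rho^{(l)}(y_c)&=0\quad\text{for all odd } l \text{ with } 1\le l<\sigma-\tfrac12.
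\end{aligned}
\end{equation}
The second says that $c=u(y_c)$ is an embedded eigenvalue of the distorted Rayleigh operator: for some integer $k\ge1$ there is a nonzero $\psi\in H^2\cap H^1_0(-1,1)$ with
\begin{equation}\label{E}\tag{E}
(u-c)\big((\rho\psi')'-k^2\rho\psi\big)=(\rho u')'\psi .
\end{equation}

\begin{thm}\label{thm:super}
Let $u,\rho\in C^\infty([-1,1])$ with $u'>0$ and $\rho>0$. Let $s>5/2$ and $3/2<\sigma\le s+1$. For $c\in\BR$, the following are equivalent:
\begin{itemize}
\item[(i)] $c$ is a limit speed in $H^s\times H^\sigma$;
\item[(ii)] $c$ is a smooth limit speed in $H^s\times H^\sigma$;
\item[(iii)] $c=u(y_c)$ for some $y_c\in(-1,1)$, and \eqref{P} and \eqref{E} hold.
\end{itemize}
\end{thm}

We note three consequences.
\begin{itemize}
\item The theorem covers $(s,\sigma)=(5/2+\tau,3/2+\tau)$ for every $\tau>0$. With Theorem \ref{thm:critical}, it decides on the whole scale of \cite{ZZ} whether non-shear waves accumulate at a given smooth monotonic flow.
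\item If $u''$ and $\rho'$ have no common zero, for instance if $\rho'\ne0$, then all nearby waves are shear flows \emph{with no spectral assumption}. Non-real eigenvalues never matter. These two statements need only $u,\rho\in C^3$; see Proposition \ref{prop:first}, which contains the nonexistence theorem of \cite{ZZ}.
\item The index $5/2$ is the first of infinitely many thresholds $5/2,9/2,13/2,\dots$, each of which belongs to the existence side; see Remark \ref{rmk:stairs}. In particular, a vanishing condition of the kind assumed in \cite{SZ} is necessary.
\end{itemize}

If just one of the two indices is at or below its critical value, the spectral condition disappears.

\begin{thm}\label{thm:mixed}
Let $u,\rho$ be as in Theorem \ref{thm:super} and let $y_c\in(-1,1)$. Let $s,\sigma\ge0$ with $s\le5/2$ or $\sigma\le3/2$. If \eqref{P} holds, then $u(y_c)$ is a smooth limit speed in $H^s\times H^\sigma$. The converse holds if, in addition, $2<s\le9/2$ and $1<\sigma\le7/2$.
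\end{thm}

For example, by Theorem \ref{thm:mixed} and Proposition \ref{prop:first}, non-shear waves accumulate at $(u,\rho)=(y,1)$ in $H^s\times H^\sigma$ if and only if $s\le5/2$ or $\sigma\le3/2$.

The last theorem shows that nonexistence above the critical regularity does require monotonicity.

\begin{thm}\label{thm:pois}
For every $s<3$ and $\epsilon>0$, there is a $C^\infty$ non-shear steady solution of \eqref{euler} with $\varrho\equiv1$ and $\|\uu-(y^2,0)\|_{H^s(\Omega)}\le\epsilon$.
\end{thm}

For $s>3$ this is false, by the $C^2$ rigidity in \cite{DN,GXX}. So the Sobolev threshold for Poiseuille flow is $3$, although $u''$ has no zero and the Rayleigh operator has no eigenvalue (Remark \ref{rmk:pois}).

\begin{rmk}
Some cases remain open. The implication (iii)$\Rightarrow$(ii) of Theorem \ref{thm:super} also holds for $\sigma>s+1$, but there we do not prove that all the conditions on $\rho$ in \eqref{P} are necessary. We do not prove the converse in Theorem \ref{thm:mixed} outside the stated range. We do not classify non-monotonic flows above the critical regularity, and we do not decide $s=3$ in Theorem \ref{thm:pois}.
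\end{rmk}

\subsection{Idea of proof}
Throughout, $U=u-c$. For a traveling wave, we write
\[
\ba=(a,v)=\uu-(c,0)=(\Psi_y,-\Psi_x),\qquad \omega=\Delta\Psi,\qquad e=\tfrac12|\ba|^2 .
\]
Then $P\in C^1$, and the equations become
\begin{equation}\label{steady}
\ba\cdot\nabla\varrho=0,\qquad \varrho\,(a\nabla v-v\nabla a)=(-P_y,P_x).
\end{equation}
The momentum equation can also be written as
\begin{equation}\label{bern}
\nabla e+\varrho^{-1}\nabla P=\omega\nabla\Psi .
\end{equation}

\subsubsection{Existence}
We follow the scheme of \cite{LZ,SZ,ZZ}: make the profiles symmetric near the critical layer, create an eigenvalue by a perturbation that acts as a Dirac potential, and bifurcate. In those papers each perturbation lives on a single scale, and its critical norm does not tend to zero. We spread it evenly over $N$ dyadic scales. The effects on the spectrum add up, but the pieces are almost orthogonal in the critical norm, so the cost is $O(N^{-1/2})$. This is the mechanism behind the classical fact that $H^{1/2}$ functions have no trace \cite{LM}.

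For the bifurcation we use Yih's transformation \cite{Y}: if $\ww$ is a steady flow of unit density and $\ww\cdot\nabla\varrho=0$, then $\ba=\ww/\sqrt\varrho$ is a steady flow of density $\varrho$. We only ask that the vorticity of $\ww$ be locally a function of its stream function. This allows any finite number of critical layers.

\subsubsection{Nonexistence}
A compactness argument in the spirit of \cite{LZ,ZZ} shows that $v_n/\|v_n\|_{H^1}$ converges to an eigenfunction which does not vanish identically on the critical layer. The transport equation then forces $\rho'(y_c)=0$. For the higher derivatives in \eqref{P}, we use the level curves of the pressure. Along such a curve, Bernoulli's law makes $e$ a function of $\Psi$, and by \eqref{bern} so is $\omega$. This statement does not involve the density. At a point where the curve is tangent to a streamline, it constrains the Taylor coefficients of $\omega$, and the constraint passes to the limit.

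\section{The existence of traveling waves}\label{sec:ex}

In this section we prove the existence statements in Theorems \ref{thm:critical}--\ref{thm:mixed}.

\begin{Def}
A pair $U,\rho\in C^\infty([-1,1])$ with $\rho>0$ is \emph{simple} if $U$ has at least one zero, and all its zeros $y_1,\dots,y_J$ are simple and lie in $(-1,1)$. A simple pair is \emph{symmetric} if, for every $i$, the function $U(y_i+\eta)$ is odd and $\rho(y_i+\eta)$ is even for $\eta$ near $0$.
\end{Def}

\subsection{Perturbation of the profiles on many scales}
For $g\in C_c^\infty(\BR)$ and an integer $m$, set
\[
T_N^mg(\eta)=\frac1N\sum_{n=N+1}^{2N}2^{-nm}g(2^n\eta).
\]

\begin{lem}\label{lem:dyadic}
If $m\ge0$, then $\|T^m_Ng\|_{H^{m+1/2}(\BR)}\le CN^{-1/2}$, where $C$ depends only on $g$ and $m$.
\end{lem}

\begin{proof}
The functions $g_n=2^{-nm}g(2^n\cdot)$ satisfy $\|g_n\|_{H^{m+1}}\le C2^{n/2}$ and $\|g_n\|_{H^m}\le C2^{-n/2}$. Hence, for $n\le n'$,
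\[
|\langle g_n,g_{n'}\rangle_{H^{m+1/2}}|\le\|g_n\|_{H^{m+1}}\|g_{n'}\|_{H^m}\le C2^{-(n'-n)/2}.
\]
The sum of these terms over $N<n\le n'\le2N$ is at most $CN$.
\end{proof}

\begin{lem}\label{lem:sym}
Let $s\ge5/2$ and $\sigma\ge3/2$. Let $(U,\rho)$ be a simple pair that satisfies \eqref{P} at each zero of $U$. Then $(U,\rho)$ is the limit in $H^s\times H^\sigma$ of symmetric pairs $(U_N,\rho_N)$ with the same zeros.
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(\BR)$ equal to $1$ near $0$. Then $\chi_N=T^0_N\chi$ also equals $1$ near $0$, and its support shrinks to $\{0\}$. We claim that if $f$ is smooth near $0$ and $f^{(l)}(0)=0$ for $0\le l<r-1/2$, then $\chi_Nf\to0$ in $H^r$.

Let $m$ be the least integer with $m\ge r-1/2$, and write $f=\alpha\eta^m+f_1$ with $f_1=O(\eta^{m+1})$. By Lemma \ref{lem:dyadic}, $\eta^m\chi_N=T_N^m(\eta^m\chi)\to0$ in $H^{m+1/2}$. The functions $\chi(2^n\cdot)f_1$ are bounded in $C^{m+1}$ and supported in intervals of length $C2^{-n}$. Thus $\chi_Nf_1\to0$ in $H^{m+1}$, and the claim follows.

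By \eqref{P}, the claim applies with $r=s$ to the even part of $U(y_i+\cdot)$, and with $r=\sigma$ to the odd part of $\rho(y_i+\cdot)$. For each $i$, subtract these parts, multiplied by $\chi_N$, from $U$ and $\rho$. The resulting functions have the required parity near $y_i$. Since $U_N\to U$ in $C^1$ and $\rho_N\to\rho$ uniformly, for large $N$ the zeros are unchanged and simple, and $\rho_N>0$.
\end{proof}

\subsection{The lowest eigenvalue of the perturbed operator}
Let $(U,\rho)$ be a simple pair such that $(\rho U')'$ vanishes at the zeros of $U$. Every symmetric pair has this property. Put
\[
W=\sqrt\rho\,U,\qquad V=\frac{W''}{W},\qquad q=\frac{(\rho U')'}{U},\qquad \CH_W=-\frac{{\rm d}^2}{{\rm d}y^2}+V .
\]
Since $\rho V=q+\sqrt\rho(\sqrt\rho)''$, both $V$ and $q$ are smooth, and
\begin{equation}\label{conj}
\sqrt\rho\,\CH_W(\sqrt\rho\,\psi)=-(\rho\psi')'+q\psi .
\end{equation}
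Let $\lambda(W)$ be the lowest Dirichlet eigenvalue of $\CH_W$. For a continuous $\rho>0$ and a finite signed measure $\nu$ on $[-1,1]$, define
\[
\Lambda(\rho,\nu)=\min\Big\{\int\rho\psi'^2\dy+\int\psi^2\,{\rm d}\nu:\ \psi\in H^1_0(-1,1),\ \int\rho\psi^2\dy=1\Big\}.
\]
By \eqref{conj}, $\lambda(W)=\Lambda(1,V)=\Lambda(\rho,q)$. We will use the following continuity property:
\begin{equation}\label{cont}
\rho_N\to\rho\text{ uniformly and }\nu_N\overset{*}{\rightharpoonup}\nu
\quad\Longrightarrow\quad\Lambda(\rho_N,\nu_N)\to\Lambda(\rho,\nu).
\end{equation}
Indeed, the measures are uniformly bounded, so the inequality $\|\psi\|_{L^\infty}^2\le2\|\psi\|_{L^2}\|\psi'\|_{L^2}$ bounds the minimizers in $H^1$. On bounded subsets of $H^1$, which are precompact in $C^0$, the quadratic forms converge uniformly.

\begin{lem}\label{lem:pos}
Let $U\in C^2([-1,1])$ have only simple zeros and let $0<\rho\in C^1([-1,1])$. If $\psi\in H_0^1(-1,1)$ vanishes at every zero of $U$, then
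\[
\int_{-1}^1\Big(\rho\psi'^2+\frac{(\rho U')'}{U}\psi^2\Big)\dy=\int_{-1}^1\rho\Big(\psi'-\frac{U'}{U}\psi\Big)^2\dy\ge0 .
\]
\end{lem}

\begin{proof}
Both integrals converge by Hardy's inequality. The integrands differ by $(\rho U'\psi^2/U)'$, and $\psi^2/U$ tends to $0$ at $\pm1$ and at each zero of $U$.
\end{proof}

The next lemma moves $\lambda$ by an amount of order one, at an arbitrarily small cost in the critical norm.

\begin{lem}\label{lem:tune}
Let $(U,\rho)$ be symmetric and let $k\ge1$. There are smooth positive functions $M_N$, even about each $y_i$ near $y_i$, such that $\lambda(M_NW)=-k^2$ for large $N$ and
\[
M_NU\to U\ \text{ in }H^{5/2},\qquad M_N^2\rho\to\rho\ \text{ in }H^{3/2}.
\]
\end{lem}

Both $(M_NU,\rho)$ and $(U,M_N^2\rho)$ are then symmetric pairs with associated function $M_NW$. So we may perturb the velocity alone or the density alone.

\begin{proof}
Fix an even $g\in C_c^\infty(\BR)$ with $\int g'(\eta)\eta^{-1}\,{\rm d}\eta=1/2$. Then $h=g''+2g'/\eta$ belongs to $C_c^\infty$ and has integral $1$. For $\kappa\in\BR$, set
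\[
M=M_{\kappa,N}=1+\kappa\sum_{i=1}^J(T^1_Ng)(y-y_i).
\]
Note that $\eta\,T_N^1g=T_N^2(\eta g)$ and that $U/(y-y_i)$ is smooth. By Lemma \ref{lem:dyadic}, $M\to1$ in $H^{3/2}$ and $MU\to U$ in $H^{5/2}$, uniformly for bounded $\kappa$. Since $H^{3/2}$ is an algebra, also $M^2\rho\to\rho$ in $H^{3/2}$.

The potential associated with $MW$ is
\[
\frac{(MW)''}{MW}=V+\frac1M\Big(M''+2\frac{W'}{W}M'\Big).
\]
Near $y_i$ we have $W'/W=1/\eta+O(1)$, where $\eta=y-y_i$, and therefore
\[
M''+2\frac{W'}{W}M'=\kappa\,T_N^{-1}h+O(|M'|).
\]
Here $T_N^{-1}h$ is bounded in $L^1$, has integral $1$, and its support shrinks to $\{0\}$. Moreover, $M'\to0$ in $L^1$ and $M\to1$ uniformly. By \eqref{cont},
\[
\lambda(M_{\kappa,N}W)\to\lambda_\kappa:=\Lambda\Big(1,V+\kappa\sum_i\delta_{y_i}\Big)\qquad\text{as }N\to\infty .
\]

A fixed test function that does not vanish at $y_1$ shows that $\lambda_\kappa\to-\infty$ as $\kappa\to-\infty$. Suppose that $\lambda_\kappa\le-k^2$ for all $\kappa>0$. Then the minimizers $\phi_\kappa$ are bounded in $H^1$ and satisfy $\kappa\phi_\kappa(y_i)^2\le C$. A weak limit $\phi$ as $\kappa\to\infty$ vanishes at every $y_i$ and satisfies $\int(\phi'^2+V\phi^2)\le-k^2$. This contradicts Lemma \ref{lem:pos} for the pair $(W,1)$.

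So there are $\kappa_-<\kappa_+$ with $\lambda_{\kappa_-}<-k^2<\lambda_{\kappa_+}$. For large $N$, the intermediate value theorem gives $\kappa_N\in(\kappa_-,\kappa_+)$ with $\lambda(M_{\kappa_N,N}W)=-k^2$.
\end{proof}

Small changes of $\lambda$ can be made away from the critical layers. Fix a nonzero $\beta\ge0$ in $C_c^\infty\big((-1,1)\setminus\{y_1,\dots,y_J\}\big)$, and let $W_\mu=(1+\mu\beta)W$ and $V_\mu=W_\mu''/W_\mu$.

\begin{lem}\label{lem:trans}
If $\lambda(W)=-k^2<0$, with $L^2$-normalized eigenfunction $\phi>0$, then
\[
\frac{\rm d}{{\rm d}\mu}\lambda(W_\mu)\Big|_{\mu=0}=\int_{-1}^1\pa_\mu V_\mu\big|_{\mu=0}\,\phi^2\dy>0 .
\]
\end{lem}

\begin{proof}
The equality is the usual formula for a simple eigenvalue. We have $\pa_\mu V_\mu|_{\mu=0}=(W^2\beta')'/W^2$. Away from the zeros of $W$, the function $\xi=\phi/W$ solves $(W^2\xi')'=k^2W^2\xi$. Two integrations by parts give
\[
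\int(W^2\beta')'\xi^2\dy=2\int\beta\,W^2(\xi'^2+k^2\xi^2)\dy>0.\qedhere
\]
\end{proof}

\subsection{Bifurcation from the modified shear flow}

\begin{prop}\label{prop:bif}
Let $(U,\rho)$ be symmetric with $\lambda(W)=-k^2$ for an integer $k\ge1$, and let $c\in\BR$. Then there are smooth non-shear traveling waves with speed $c$ and minimal period $2\pi/k$ that converge to $\big((U+c,0),\rho\big)$ in $C^\infty(\Omega)$. If $\rho$ is constant, their density equals $\rho$.
\end{prop}

\begin{proof}
\emph{Step 1: the nonlinearity.} Extend $U$ and $\rho$ smoothly a little beyond $\pm1$, and let $\psi_\mu(y)=\int_0^yW_\mu$. Let $F_\mu$ denote either $W_\mu'$ or $\rho$. We construct a smooth function $\tilde F(\mu,y,t)$, for $y\in[-1,1]$ and small $\mu,t$, such that
\begin{equation}\label{ext}
\tilde F(\mu,y,0)=F_\mu(y),\qquad \pa_y\tilde F=W_\mu\,\pa_t\tilde F .
\end{equation}

Near $y_i$, the functions $F_\mu$ and $\psi_\mu-\psi_\mu(y_i)$ are even about $y_i$ and independent of $\mu$. By Whitney's theorem \cite{W}, they are smooth functions of $(y-y_i)^2$. Since $W'(y_i)\ne0$, the second of these functions is locally invertible. Hence $F_\mu=f_i(\psi_\mu-\psi_\mu(y_i))$ for $|y-y_i|\le3\delta$, where $f_i\in C^\infty(\BR)$ and $\delta>0$ is small. For $|y-y_i|<2\delta$, set
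\[
\tilde F=f_i\big(\psi_\mu(y)-\psi_\mu(y_i)+t\big).
\]
If $|y-y_i|>\delta$ for all $i$, set $\tilde F=F_\mu(\tilde y)$, where $\tilde y$ is the solution near $y$ of $\psi_\mu(\tilde y)=\psi_\mu(y)+t$. For small $t$, the definitions agree on the overlaps. Locally, $\tilde F$ depends only on $\mu$ and $\psi_\mu(y)+t$, which gives \eqref{ext}. Let $\CN$ and $\CR$ be the functions obtained from $W_\mu'$ and $\rho$. If $\rho$ is constant, take $\CR=\rho$.

\emph{Step 2: reduction to an elliptic equation.} Suppose that $\varphi$ is smooth, small and constant on each wall, and that
\begin{equation}\label{semilinear}
\CF(\mu,\varphi):=\Delta\varphi-\CN(\mu,y,\varphi)+\CN(\mu,y,0)=0 .
\end{equation}
Let $\psi=\psi_\mu+\varphi$, $\ww=(\psi_y,-\psi_x)$ and $\varrho=\CR(\mu,y,\varphi)$. Then $\Delta\psi=\CN(\mu,y,\varphi)$. By \eqref{ext}, the gradients of $\Delta\psi$ and $\varrho$ are multiples of $\nabla\psi$. Thus $\ww\cdot\nabla\varrho=0$, and $\ww\cdot\nabla\ww$ is curl free. The circulation of $\ww\cdot\nabla\ww$ along a wall is $\int\psi_y\psi_{xy}\dx=0$, so $\ww\cdot\nabla\ww=-\nabla P$ with $P$ periodic. The field $\ba=\ww/\sqrt\varrho$ is divergence free and satisfies $\varrho\,\ba\cdot\nabla\ba=\ww\cdot\nabla\ww$. Hence $(\ba+(c,0),\varrho,c)$ is a traveling wave.

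\emph{Step 3: bifurcation.} Let $\mathcal Y$ be the space of functions in $C^{0,1/2}(\Omega)$ that are even and $2\pi/k$-periodic in $x$, and let
\[
\mathcal X=\Big\{\varphi\in\mathcal Y\cap C^{2,1/2}(\Omega):\ \varphi(\cdot,-1)=0,\ \ \varphi_x(\cdot,1)=0,\ \int\varphi_y(x,-1)\dx=0\Big\}.
\]
The map $\CF$ is smooth from a neighborhood of the origin in $\BR\times\mathcal X$ to $\mathcal Y$. We have $\CF(\mu,0)=0$, and $D_\varphi\CF(\mu,0)=\Delta-V_\mu$ by \eqref{ext}.

The operator $L=\Delta-V$ preserves the splitting of a function into its $x$-average and a part with zero average. The average of $\varphi\in\mathcal X$ has zero Cauchy data at $y=-1$ and is free at $y=1$. So $L$ is an isomorphism on averages, even if $0$ is a Dirichlet eigenvalue of $\CH_W$. The part with zero average satisfies Dirichlet conditions on both walls, and $L$ acts on its mode $\cos(nkx)$ as $-(\CH_W+n^2k^2)$. Since $-k^2$ is the lowest eigenvalue of $\CH_W$, the kernel of $L$ is spanned by $\varphi_0=\phi(y)\cos kx$. By the Fredholm alternative, the range of $L$ is the $L^2$-orthogonal complement of $\varphi_0$ in $\mathcal Y$. Lemma \ref{lem:trans} shows that $\pa_\mu V_\mu|_{\mu=0}\,\varphi_0$ is not in this range.

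Proposition \ref{prop:CR} now gives solutions of \eqref{semilinear} with $\varphi=\alpha\varphi_0+o(\alpha)$ in $\mathcal X$ and $\mu\to0$ as $\alpha\to0$. By Schauder estimates they are smooth and bounded in every $C^m(\Omega)$, so they tend to $0$ in $C^\infty$. For small $\alpha\ne0$, the function $\sqrt\varrho\,v=-\varphi_x$ has a nonzero $\sin kx$ coefficient. The wave is therefore non-shear, with minimal period $2\pi/k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:critical}}]
Approximate $u-c$ in $H^{5/2}$ by a nonconstant polynomial $p$. Since $u-c$ has a zero, $p$ takes small values in $(-1,1)$. Choose such a value $t$ that is not critical and differs from $p(\pm1)$. Together with a smooth approximation of $\rho$, the function $p-t$ forms a simple pair.

For $(s,\sigma)=(5/2,3/2)$, condition \eqref{P} is empty. So Lemma \ref{lem:sym} gives a symmetric pair $(\tilde U,\tilde\rho)$ as close to $(u-c,\rho)$ as we wish. Apply Lemma \ref{lem:tune} to it, and then Proposition \ref{prop:bif} to $(M_N\tilde U,\tilde\rho)$. None of these steps changes a constant density.

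Finally, if $c\notin u([-1,1])$ and \eqref{conv} holds, then $a_n$ has no zero for large $n$. Lemma \ref{lem:slope} below gives $v_n\equiv0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of the existence part of Theorem \ref{thm:mixed}}]
Replacing $s$ by $\max(s,5/2)$ and $\sigma$ by $\max(\sigma,3/2)$ does not change \eqref{P}. Lemma \ref{lem:sym} gives a nearby symmetric pair $(\tilde U,\tilde\rho)$. Take $M_N$ from Lemma \ref{lem:tune} with $k=1$. Apply Proposition \ref{prop:bif} to $(M_N\tilde U,\tilde\rho)$ if $s=5/2$, and to $(\tilde U,M_N^2\tilde\rho)$ if $\sigma=3/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:super}, (iii)$\Rightarrow$(ii)}]
By \eqref{P}, $(\rho U')'(y_c)=0$. By \eqref{E} and \eqref{conj}, $-k^2$ is an eigenvalue of $\CH_W$. Lemma \ref{lem:pos} shows that $\CH_W\ge0$ on a subspace of codimension one, so there is at most one negative eigenvalue. Hence $\lambda(W)=-k^2$.

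Take $(U_N,\rho_N)$ from Lemma \ref{lem:sym}. These pairs converge to $(U,\rho)$ in $C^{2,\gamma}\times C^{1,\gamma}$ for some $\gamma>0$. The functions $(\rho_NU_N')'$ vanish at $y_c$ and converge in $C^{0,\gamma}$, so $(\rho_NU_N')'/U_N\to q$ in $L^1$. The same argument applies after $U_N$ and $U$ are multiplied by $1+\mu\beta$. By \eqref{cont}, for each small $\mu$,
\[
\lambda\big((1+\mu\beta)\sqrt{\rho_N}\,U_N\big)\to\lambda(W_\mu).
\]
By Lemma \ref{lem:trans} and the intermediate value theorem, the left side equals $-k^2$ at some $\mu=\mu_N$, with $\mu_N\to0$. Apply Proposition \ref{prop:bif} to the symmetric pairs $\big((1+\mu_N\beta)U_N,\rho_N\big)$.
\end{proof}

\begin{rmk}\label{rmk:stairs}
Let $m\ge2$. Lemma \ref{lem:tune}, applied to Couette flow, gives a symmetric pair $(U,1)$ with $U(0)=0$, $U'>0$ and $\lambda(U)=-1$. Add a small nonzero multiple of $y^{2m}$ to $U$, and restore $\lambda=-1$ by a factor $1+\mu\beta$. By Theorems \ref{thm:critical} and \ref{thm:super}, $0$ is a limit speed of the resulting flow in $H^s\times H^{s-1}$ exactly when $s\le2m+1/2$.
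\end{rmk}

\section{Non-existence of traveling waves above the critical regularity}\label{sec:non}

In this section we prove the necessary conditions in Theorems \ref{thm:super} and \ref{thm:mixed}. Those of lowest order are contained in the following proposition.

\begin{prop}\label{prop:first}
Let $u,\rho\in C^3([-1,1])$ with $u'>0$ and $\rho>0$, and let $s>5/2$, $\sigma>3/2$. Suppose that non-shear traveling waves satisfy \eqref{conv}. Then $c=u(y_c)$ for some $y_c\in(-1,1)$, condition \eqref{E} holds, and
\[
u''(y_c)=\rho'(y_c)=0 .
\]
Moreover, there is $c_1>0$ such that, along a subsequence,
\begin{equation}\label{nondeg}
\big|\{x:\ |v_n(x,y_c)|\ge c_1\|v_n\|_{H^1}\}\big|\ge c_1 .
\end{equation}
\end{prop}

We first record a version of the rigidity of flows without stagnation \cite{HN}. Its proof uses the divergence form of the equations, as in \cite{GXX,NPP}.

\begin{lem}\label{lem:slope}
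Suppose that a traveling wave satisfies $a\ne0$ almost everywhere and $v=ah$, where $h\in C^1(\Omega)$ vanishes on the walls. Then $v\equiv0$. In particular, this holds if $a$ has no zero.
\end{lem}

\begin{proof}
By \eqref{steady}, $\varrho a^2\nabla h=(-P_y,P_x)$ is divergence free. Testing against $h$ gives $\int_\Omega\varrho a^2|\nabla h|^2=0$, so $h\equiv0$.
\end{proof}

We abbreviate $L^p(\BT_{2\pi};C^{0,\gamma}([-1,1]))$ to $L^pC^\gamma$. For $0\le t<1/2$ and $0<\gamma<1/2$, the Sobolev embedding in each variable gives
\begin{equation}\label{emb}
H^{t+1/2+\gamma}(\Omega)\hookrightarrow H^t\big(\BT_{2\pi};H^{1/2+\gamma}(-1,1)\big)\hookrightarrow L^pC^\gamma,\qquad\frac1p=\frac12-t .
\end{equation}
In particular, $H^1(\Omega)$ embeds compactly in $L^4C^\gamma$ for $\gamma\le1/8$.

\subsection{The embedded eigenvalue}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:first}}]
We may assume that $(s,\sigma)=(5/2+\gamma,3/2+\gamma)$ with $0<\gamma\le1/8$. By Lemma \ref{lem:slope}, each $a_n$ has a zero, so $c=u(y_c)$ for some $y_c\in[-1,1]$. For large $n$ we have $\pa_ya_n\ge c_0>0$. Let $Y_n(x)$ be the point where $|a_n(x,\cdot)|$ is smallest. Then
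\[
|a_n(x,y)|\ge c_0|y-Y_n(x)|,
\]
and taking $y=y_c$ shows that $Y_n\to y_c$ uniformly. For each $x$, either $a_n(x,Y_n(x))=0$ or $Y_n(x)=\pm1$. Set
\[
\hat v_n=\frac{v_n}{\|v_n\|_{H^1}},\qquad f_n=\nabla\cdot(\varrho_n\nabla\hat v_n),\qquad b_n=\nabla\cdot(\varrho_n\nabla a_n),\qquad b=(\rho u')' .
\]
Since $H^{3/2+\gamma}$ is an algebra, \eqref{emb} shows that $f_n,b_n\in L^2C^\gamma$ and that $b_n\to b$ in this space.

The divergence of the second equation in \eqref{steady} is $a_nf_n=\hat v_nb_n$. For almost every $x$, this holds for all $y$, so $\hat v_nb_n$ vanishes at $y=Y_n(x)$. Consequently,
\begin{equation}\label{fbound}
|f_n(x,y)|\le C\|(\hat v_nb_n)(x,\cdot)\|_{C^{0,\gamma}}\,|y-Y_n(x)|^{\gamma-1}.
\end{equation}
By the Poincar\'e and H\"older inequalities,
\[
1\le C\int_\Omega\varrho_n|\nabla\hat v_n|^2=-C\int_\Omega f_n\hat v_n\le C\|b_n\|_{L^2C^\gamma}\|\hat v_n\|_{L^4C^\gamma}^2 .
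\]
Along a subsequence, $\hat v_n\to v_\infty$ weakly in $H_0^1$ and strongly in $L^4C^\gamma$. The last inequality gives $v_\infty\ne0$.

Now $\hat v_nb_n\to v_\infty b$ in $L^{4/3}C^\gamma$, so $v_\infty(\cdot,y_c)\,b(y_c)=0$. By \eqref{fbound}, the integral of $|f_n|$ over $\{|y-y_c|<\delta\}$ is at most $C\delta^\gamma$. Therefore $f_n\to v_\infty b/U$ in $L^1(\Omega)$, and
\[
\nabla\cdot(\rho\nabla v_\infty)=\frac{b}{U}v_\infty .
\]
Since $v_n=-\pa_x\Psi_n$, the $x$-average of $v_\infty$ vanishes. Let $\psi\in H_0^1(-1,1)$ be a nonzero sine or cosine coefficient of $v_\infty$, with wave number $k\ge1$. Then $(\rho\psi')'-k^2\rho\psi=b\psi/U\in L^1$, and hence
\[
\int_{-1}^1\Big(\rho\psi'^2+\frac bU\psi^2\Big)\dy=-k^2\int_{-1}^1\rho\psi^2\dy<0 .
\]
By Lemma \ref{lem:pos}, $\psi(y_c)\ne0$. So $y_c\in(-1,1)$ and $v_\infty(\cdot,y_c)\not\equiv0$, which gives \eqref{nondeg} and $b(y_c)=0$. As $b\in C^1$, the quotient $b/U$ is bounded. Thus $\psi\in H^2$ and \eqref{E} holds.

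For large $n$ we now have $a_n(x,Y_n(x))=0$ for all $x$. The transport equation shows that $\hat v_n\pa_y\varrho_n$ vanishes at $y=Y_n(x)$ for almost every $x$. This product converges to $v_\infty\rho'$ in $L^{4/3}C^\gamma$. Hence $\rho'(y_c)=0$, and then $b(y_c)=0$ gives $u''(y_c)=0$.
\end{proof}

\subsection{The parity conditions of higher order}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:super}, (i)$\Rightarrow$(iii)}]
By Proposition \ref{prop:first}, it remains to prove the conditions in \eqref{P} with $l\ge3$. We work along the subsequence in \eqref{nondeg} and often omit the index $n$. Let $\Phi(\eta)=\int_{y_c}^{y_c+\eta}U$.

Both $\varrho$ and the Bernoulli function $B=P+\varrho e$ belong to $C^0\cap H^1$ and are annihilated by $\ba\cdot\nabla$. Near a point where $v\ne0$, the pair $(\Psi,y)$ is a $C^1$ coordinate system. It follows that
\begin{equation}\label{local}
\text{$\varrho$ and $B$ are functions of $\Psi$ near any point where $v\ne0$.}
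\end{equation}

We treat the velocity by induction. Let $j\ge3$ be odd with $j+1<s-1/2$, and assume that the even derivatives of $U$ of order at most $j-1$ vanish at $y_c$. In Steps 1--4 we show that $U^{(j+1)}(y_c)=0$.

\emph{Step 1: a good vertical line.} Fix $0<\gamma\le1/8$ with $r:=j+3/2+2\gamma\le s$, and set
\[
\epsilon_n=\|v_n\|_{H^1},\qquad \delta_n=\big(\epsilon_n/\|v_n\|_{H^r}\big)^{1/(j+1)} .
\]
Then $\delta_n\le C$ and $\epsilon_n\delta_n^{-j-1}=\|v_n\|_{H^r}$, so
\begin{equation}\label{small}
\epsilon_n\delta_n^{-l}\to0\qquad\text{for }0\le l\le j+1 .
\end{equation}
For the same values of $l$, we have $\|v_n\|_{H^{l+1/2+2\gamma}}\le C\epsilon_n\delta_n^{-l}$. This is clear for $l=0$. For $l\ge1$, it follows by interpolation between $H^1$ and $H^r$, because
\[
\frac{l-1/2+2\gamma}{j+1/2+2\gamma}\le\frac l{j+1}.
\]
By \eqref{emb}, \eqref{nondeg} and Chebyshev's inequality, there is a set of positive measure of points $x_n$ such that $|v_n(x_n,y_c)|\ge c_1\epsilon_n$ and, for $0\le l\le j+1$,
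\begin{equation}\label{line}
\|\nabla^lv_n(x_n,\cdot)\|_{C^{0,\gamma}}\le C\epsilon_n\delta_n^{-l},\qquad
\|\nabla^l(a_n-U)(x_n,\cdot)\|_{C^0}\le C\|a_n-U\|_{H^r}\to0 .
\end{equation}
In particular, $|v_n(x_n,y)|\ge c_1\epsilon_n/2$ for $y$ in a fixed neighborhood of $y_c$.

We have $\ba\in C^j$, and \eqref{emb} gives $\nabla^{j+1}\ba\in L^pC^\gamma$ for some $p>2$. Choose $x_n$ to be an $L^p$ Lebesgue point of the map $x\mapsto\nabla^{j+1}\ba(x,\cdot)\in C^0$. Then every interior point of the line $x=x_n$ is an $L^p$ Lebesgue point of $\nabla^{j+1}\ba$. By Morrey's inequality, $\nabla^j\ba$ is differentiable at such points; see \cite[Section 6.2]{EG}. So $\omega$ is $j$ times differentiable at each of them.

\emph{Step 2: a level curve of the pressure.} By \eqref{steady}, wherever $P_x\ne0$ the level curves of $P$ are graphs $x=X(y)$ with
\[
X'=S(X,y),\qquad S=\frac{av_x-va_x}{av_y-va_y}.
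\]
Consider the segment $x=x_n$, $|y-Y_n(x_n)|\le\epsilon_n$. On it, $|a|\le C\epsilon_n$, so $|a\nabla v|=o(\epsilon_n)$ by \eqref{small} and \eqref{line}. Also $a_x=o(1)$ and $|va_y|\ge c_0c_1\epsilon_n/2$. Hence the denominator of $S$ has modulus at least $C^{-1}\epsilon_n$, and $S=o(1)$. At the ends of the segment, $a$ has opposite signs and $|a|\ge c_0\epsilon_n$. So the segment contains a point $p_n=(x_n,y_n)$ where $a=vS$. Note that $y_n\to y_c$.

Let $x=X(y)$ be the level curve of $P$ through $p_n$. Near $p_n$ we have $S\in C^{j-1}$, so $X\in C^j$. The formula for $S$ keeps its form when it is written in terms of the rescaled functions
\[
\delta_n^{-1}a(p_n+\delta_n\,\cdot\,)\qquad\text{and}\qquad\epsilon_n^{-1}v(p_n+\delta_n\,\cdot\,).
\]
At the origin, these functions have bounded derivatives of orders $0,\dots,j$, and the rescaled denominator is bounded away from zero. Thus $|\nabla^lS(p_n)|\le C\delta_n^{-l}$ for $l\le j-1$. Differentiating $X'=S(X,y)$ gives
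\begin{equation}\label{Xbound}
|X^{(l)}(y_n)|\le C\delta_n^{1-l}\qquad\text{for }1\le l\le j .
\end{equation}

\emph{Step 3: convergence of the Taylor coefficients.} Define
\[
\Phi_n(\eta)=\Psi\big(X(y_n+\eta),y_n+\eta\big)-\Psi(p_n),\qquad F_n(\eta)=\omega\big(X(y_n+\eta),y_n+\eta\big).
\]
By the choice of $p_n$, $\Phi_n'(0)=(a-vS)(p_n)=0$. Let $l\le j$. By the chain rule, $F_n^{(l)}(0)-\pa_y^l\omega(p_n)$ is a linear combination of terms
\[
\pa^\alpha\omega_x(p_n)\prod_iX^{(l_i)}(y_n),\qquad|\alpha|+1+\sum_i(l_i-1)=l .
\]
Since $\omega_x=-\Delta v$, the bounds \eqref{line} and \eqref{Xbound} show that each term is $O(\epsilon_n\delta_n^{-l-1})$. This tends to $0$ by \eqref{small}. The same argument applies to $\Phi_n$, because $\Psi_x=-v$. Using \eqref{line} again, we obtain
\[
F_n^{(l)}(0)\to U^{(l+1)}(y_c),\qquad\Phi_n^{(l)}(0)\to\Phi^{(l)}(0)\qquad\text{for }0\le l\le j .
\]

\emph{Step 4: the symmetry.} For large $n$, $\Phi_n''(0)>0$. So for small $t>0$, the equation $\Phi_n=t$ has two solutions $\eta_-(t)<0<\eta_+(t)$ near $0$. The pressure is constant along our curve. By \eqref{local}, the function $e=(B-P)/\varrho$ therefore takes the same value at the two points given by $\eta_\pm(t)$. By \eqref{bern}, its derivative in $t$ along the two branches is $F_n(\eta_\pm(t))$. Hence
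\[
F_n(\eta_+(t))=F_n(\eta_-(t)).
\]
By the induction hypothesis, the odd derivatives of $\Phi$ of order at most $j$ vanish at $0$. Lemma \ref{lem:parity}, with $F=U'(y_c+\cdot)$, gives $U^{(j+1)}(y_c)=0$. This proves the first line of \eqref{P}.

\emph{Step 5: the density.} Let $j\ge3$ be odd with $j<\sigma-1/2$. Since $\sigma\le s+1$, we have $j-1<s-1/2$. So the odd derivatives of $\Phi$ of order at most $j$ vanish at $0$, by what we have just proved. As in Step 1, choose $x_n$ such that $v_n(x_n,\cdot)\ne0$ in a fixed neighborhood of $y_c$, and
\[
\varrho_n(x_n,\cdot)\to\rho\ \text{ in }C^j,\qquad a_n(x_n,\cdot)\to U\ \text{ in }C^{j-1}.
\]
With $y_n=Y_n(x_n)$, let $\Phi_n(\eta)=\Psi_n(x_n,y_n+\eta)-\Psi_n(x_n,y_n)$ and $F_n(\eta)=\varrho_n(x_n,y_n+\eta)$. By \eqref{local}, $F_n$ is a function of $\Phi_n$ near $0$. Lemma \ref{lem:parity} gives $\rho^{(j)}(y_c)=0$.

This proves (iii). The implication (ii)$\Rightarrow$(i) is trivial, so the proof of Theorem \ref{thm:super} is complete.
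\end{proof}

\subsection{The case of one supercritical index}
Here we do not have \eqref{nondeg}, and we use identities that hold on the whole critical curve.

\begin{lem}\label{lem:curve}
Consider a smooth non-shear traveling wave with $a_y>0$, for which $\Gamma=\{a=0\}$ is a graph $y=Y(x)$ over $\BT_{2\pi}$ in the interior of $\Omega$. If $F$ is smooth and $\ba\cdot\nabla F=0$, then $F_y=0$ on $\Gamma$.
\end{lem}

\begin{proof}
Let $m(x)=\Psi(x,Y(x))$, so that $m'=-v|_\Gamma$. If $m'\equiv0$, then $v/a$ is smooth, and Lemma \ref{lem:slope} gives $v\equiv0$. So the closure $K$ of $\{m'\ne0\}$ is nonempty. Since $vF_y=0$ on $\Gamma$, the conclusion holds for $x\in K$.

Let $I$ be a component of $\BT_{2\pi}\setminus K$. Near $\Gamma$, use the smooth coordinates $x$ and $z=\operatorname{sgn}(y-Y)\sqrt{2(\Psi-m)}$. Since $m$ is constant on $I$, the curves $z=\text{const}\neq0$ are streamlines over $I$, and $F$ depends only on $z$ there. Hence $F_z=F_y/\sqrt{a_y}$ is constant along $\Gamma$ over $I$. This constant is zero, because the endpoints of $I$ lie in $K$.
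\end{proof}

\begin{proof}[\textbf{Proof of the converse in Theorem \ref{thm:mixed}}]
In the stated range, \eqref{P} says that $\rho'(y_c)=0$ if $\sigma>3/2$, and that $u''(y_c)=0$ if $s>5/2$. Take smooth waves satisfying \eqref{conv}. Since $s>2$, Lemma \ref{lem:curve} applies for large $n$, and $Y_n\to y_c$ in $C^1$.

If $\sigma>3/2$, then $\pa_y\varrho_n$ vanishes on $\Gamma$ and converges to $\rho'$ in $L^2C^\gamma$ for small $\gamma$. Hence $\rho'(y_c)=0$.

Let $s>5/2$. By Lemma \ref{lem:curve}, $g=\pa_y(\log\varrho)/a$ is smooth, and the transport equation gives $\nabla\log\varrho=g\nabla\Psi$. Taking the curl, we get $\ba\cdot\nabla g=0$. The divergence of the second equation in \eqref{steady} then becomes $\ba\cdot\nabla(\omega+ge)=0$, which is Long's equation. Apply Lemma \ref{lem:curve} to $g$ and to $\omega+ge$. On $\Gamma$ we find
\[
\Delta a=\omega_y=-gvv_y=v_y\,\frac{\rm d}{{\rm d}x}\log\varrho(x,Y(x)).
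\]
Integration by parts along $\Gamma$ gives
\[
\int_{\BT_{2\pi}}\Delta a\big|_\Gamma\dx=-\int_{\BT_{2\pi}}\big[(v_{xy}+Y'v_{yy})\log\varrho\big]\big|_\Gamma\dx .
\]
Since $\sigma>1$, the functions $\log\varrho_n$ are uniformly bounded. By \eqref{emb}, the right side tends to $0$ and the left side tends to $2\pi u''(y_c)$.
\end{proof}

\section{Steady flows near Poiseuille flow in $H^{3-}$}\label{sec:pois}

We place a vortex pair of diameter about $1/R$ on the center line of the flow $y^2+R^{-2}$. The perturbation is concentrated in both variables, which gains half a derivative over a perturbation of the profile. The vortex pair comes from a constrained variational problem, in the tradition of \cite{N}; see \cite{GLQ} for a variational construction near Couette flow.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:pois}}]
Let $R$ be large and $D=\BT_{2\pi R}\times(0,R)$. All constants are independent of $R$. Let $\psi_0(y)=y+y^3/3$, and let $f$ be twice the inverse function of $\psi_0$. Then $f$ is smooth and odd, and $\psi_0''=f(\psi_0)$. Define $A(y,t)$ by $A(y,0)=0$ and $A_t=f(\psi_0)-f(\psi_0-t)$. If $\zeta=\zeta(y,t)$ solves $\psi_0(\zeta)=\psi_0(y)-t$, then
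\begin{equation}\label{At}
A_t=2(y-\zeta)=t\,m(y,t),\qquad 0<m=\frac{6}{3+y^2+y\zeta+\zeta^2}\le\frac C{1+y^2}.
\end{equation}
Fix a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta'=1$ on $[2,\infty)$.

\emph{Step 1: the minimizer.} Minimize
\[
\int_D\Big(\frac12|\nabla\varphi|^2+A(y,\varphi)\Big)\quad\text{over }\varphi\in H^1_0(D)\text{ with }\int_D\Theta(\varphi-\psi_0)=1 .
\]
Since $0\le A\le Ct^2$, a minimizer exists by Rellich's theorem. A suitable multiple of a fixed bump function satisfies the constraint for all $R$. Comparing with it and using Hardy's inequality, we get
\begin{equation}\label{energy}
\|\nabla\varphi\|_{L^2(D)}+\|\varphi/y\|_{L^2(D)}\le C .
\end{equation}
By convexity and $\psi_0\ge0$,
\[
\int_D\Theta'(\varphi-\psi_0)\,\varphi\ge\int_D\Theta(\varphi-\psi_0)=1 .
\]
So there is a Lagrange multiplier $\nu$ with
\begin{equation}\label{EL}
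-\Delta\varphi+A_t(y,\varphi)=\nu\,\Theta'(\varphi-\psi_0).
\end{equation}
Testing against $\varphi$ and using \eqref{At} and \eqref{energy} gives $0\le\nu\le C$. By elliptic regularity, $\varphi\in C^\infty(\overline D)$.

The constraint forces $\varphi>1+y\ge\sqrt y$ at some point. If $\varphi$ were independent of $x$, the Cauchy--Schwarz inequality would then give $\|\nabla\varphi\|_{L^2}^2\ge2\pi R$. Hence $\varphi_x\not\equiv0$ for large $R$.

\emph{Step 2: uniform estimates.} Since $0\le\Theta'(t-\psi_0)\le|t|$, we have $|\Delta\varphi|\le C|\varphi|$. Interior and boundary elliptic estimates on squares of unit size, together with \eqref{energy}, give $|\varphi|\le C_1(1+y)$.

Consider the region $y\ge0$, $|t|\le C_1(1+y)$. There $|\zeta-y|\le C$ by \eqref{At}. Since
\[
\zeta_y=\frac{1+y^2}{1+\zeta^2},\qquad\zeta_t=-\frac1{1+\zeta^2},
\]
the first and second derivatives of $\zeta$ are bounded in this region. Also, $\Theta'(t-\psi_0(y))$ vanishes there unless $y\le C$ and $1\le t\le C$. So \eqref{EL} has the form $\Delta\varphi=\varphi\,\tilde m(y,\varphi)$, where $\tilde m$ and its derivatives up to order two are $O((1+y)^{-2})$ in the region. It follows that
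\begin{equation}\label{pointwise}
\begin{aligned}
|\Delta\varphi|+|\nabla\Delta\varphi|&\le C\big(|\varphi|/y+|\nabla\varphi|\big),\\
|\nabla^2\Delta\varphi|&\le C\big(|\varphi|/y+|\nabla\varphi|+|\nabla\varphi|^2+|\nabla^2\varphi|\big).
\end{aligned}
\end{equation}
Each $\pa_x^i\varphi$ vanishes on the flat boundary, so $\|\nabla^2\pa_x^i\varphi\|_{L^2}=\|\pa_x^i\Delta\varphi\|_{L^2}$. With $\pa_y^2=\Delta-\pa_x^2$, this gives $\|\nabla^2\varphi\|_{H^l}\le C_l\|\Delta\varphi\|_{H^l}$. The first line of \eqref{pointwise} and \eqref{energy} now bound $\nabla\varphi$ in $H^2(D)$, and hence in $L^4(D)$. The second line then gives
\[
\|\nabla\varphi\|_{H^3(D)}\le C .
\]

\emph{Step 3: reflection and scaling.} The function $\psi=\psi_0-\varphi$ solves $\Delta\psi=f(\psi)+\nu\Theta'(-\psi)$ in $D$. Near $y=0$ we have $|\psi|<1$, and the equation reduces to $\Delta\psi=f(\psi)$. Since $f$ is odd, the odd extensions in $y$ of $\psi$ and $\varphi$ are smooth. Locally, $\Delta\psi$ is a function of $\psi$, and $\psi$ is constant on $y=\pm R$. So $R^{-3}\psi(Rx,Ry)$ is the stream function of a smooth non-shear steady flow in $\Omega$, with velocity
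\[
\uu=(y^2+R^{-2},0)-R^{-2}(\varphi_y,-\varphi_x)(Rx,Ry).
\]
The last term is $O(R^{-3})$ in $L^2(\Omega)$ and $O(1)$ in $H^3(\Omega)$. By interpolation, for $0\le s<3$,
\[
\|\uu-(y^2,0)\|_{H^s}\le C(R^{-2}+R^{s-3})\to0\qquad\text{as }R\to\infty.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:pois}
For $(u,\rho)=(y^2,1)$, equation \eqref{E} has no nonzero solution for any $c\in\mathbb C$. For non-real $c$, this is Rayleigh's criterion. For real $c$, a solution satisfies $\psi/(y^2-c)\in L^2$ and
\[
\int_{-1}^1\Big(\psi'^2+k^2\psi^2+\frac{2\psi^2}{y^2-c}\Big)\dy=0 .
\]
This forces $\psi=0$, directly if $c\le0$ and by Lemma \ref{lem:pos} if $c>0$. So the nonexistence theorem of \cite{ZZ} is also false without monotonicity.
\end{rmk}

\appendix

\section{Appendix}

We use the Crandall--Rabinowitz theorem in the following form.

\begin{prop}[{\cite[Theorem 1.7]{CR}}]\label{prop:CR}
Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $\CF$ be a $C^2$ map from a neighborhood of the origin in $\BR\times\mathcal X$ to $\mathcal Y$, with $\CF(\mu,0)=0$. Suppose that $L=D_\varphi\CF(0,0)$ has kernel $\BR\varphi_0\ne\{0\}$ and range of codimension one, and that $\pa_\mu D_\varphi\CF(0,0)\varphi_0$ is not in the range of $L$. Then $\CF=0$ has a continuous curve of solutions $(\mu(\alpha),\varphi(\alpha))$, defined for small $|\alpha|$, with $\mu(0)=0$ and $\varphi(\alpha)=\alpha\varphi_0+o(\alpha)$.
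\end{prop}

The following lemma was used in Section \ref{sec:non}. It requires no bound on the functional relation between $F_n$ and $\Phi_n$, and the neighborhoods may shrink with $n$.

\begin{lem}\label{lem:parity}
Let $j\ge3$ be odd. Let $F,\Phi$ be smooth near $0$, with $\Phi''(0)>0$ and $\Phi^{(l)}(0)=0$ for odd $l\le j$. Let $F_n,\Phi_n$ be $j$ times differentiable at $0$, with $\Phi_n(0)=\Phi_n'(0)=0$, and suppose that their derivatives at $0$ of orders $0,\dots,j$ converge to those of $F,\Phi$. If each $F_n$ is a function of $\Phi_n$ in some neighborhood of $0$, then $F^{(j)}(0)=0$.
\end{lem}

\begin{proof}
For large $n$, the functions $\Phi_n^i$ and $\eta\,\Phi_n^i$ vanish at $0$ to exact orders $2i$ and $2i+1$. Solving a triangular system, we can therefore write
\[
F_n(\eta)=\sum_{i=0}^{(j-1)/2}(\alpha_{n,i}+\beta_{n,i}\eta)\,\Phi_n(\eta)^i+o(|\eta|^j),
\]
and the coefficients converge as $n\to\infty$. For small $t>0$, the equation $\Phi_n=t$ has solutions $\eta_\pm\sim\pm\sqrt{2t/\Phi_n''(0)}$. Since $F_n(\eta_+)=F_n(\eta_-)$, we get $\sum_i\beta_{n,i}t^i=o(t^{(j-1)/2})$. So every $\beta_{n,i}$ is zero. Letting $n\to\infty$ in the Taylor coefficients, we find that $F$ agrees up to order $j$ with a polynomial in $\Phi$. Such a polynomial has no odd Taylor coefficient of order at most $j$.
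\end{proof}

\end{document}
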